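\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\hu}{\mathcal H^1}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Om}{\Omega}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\nO}{\nu_{\partial\Omega}}
\newcommand{\HO}{H_{\partial\Omega}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dive}{div}

\title[Stable critical points with triple junctions and crack tips]{Stable critical points of the Mumford--Shah functional with triple junctions and crack tips are local minimizers}
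\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider critical points of the planar Mumford--Shah functional whose discontinuity set is a finite network, with triple junctions and crack tips allowed. Such a critical point is shown to be an $L^1$-local minimizer with quadratic growth of the energy if and only if its jump does not vanish away from the tips and its second variation is positive definite.
\end{abstract}

\maketitle

\section{Introduction}

The homogeneous Mumford--Shah functional \cite{MS} in a bounded domain $\Om\subset\R^2$ is
\[
F(K,v):=\int_{\Om\setminus K}|\nabla v|^2\,dx+\hu(K\cap\Om),\qquad K\text{ closed},\quad v\in H^1(\Om\setminus K).
\]
The discontinuity set of a minimizer consists of regular arcs, which may end at crack tips or meet at triple junctions. This is the Mumford--Shah conjecture, recently proved in \cite{De} and in \cite{OAI}; the underlying regularity theory is presented in \cite{DF}. Since $F$ is not convex, the converse question arises: which critical points with this structure are local minimizers?

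Cagnetti, Mora and Morini \cite{CMM} computed the second variation of $F$ along deformations of the regular part of $K$, and showed that its positivity gives minimality under $C^2$-small deformations. Bonacini and Morini \cite{BM} proved that a strictly stable critical point is an isolated local minimizer in $L^1$, provided that $K$ is smooth. They left open the cases of triple junctions and crack tips. For a triple junction, Cristoferi \cite{Cr} obtained minimality under deformations which are small in $W^{2,\infty}$. We know of no second order sufficient condition that covers a crack tip. Calibrations give minimality in small domains near smooth curves \cite{MM} and near certain triple junctions \cite{Mora}, and $L^1$-local minimality of flat networks for the length functional \cite{FHLS}. The crack tip, however, admits no calibration \cite{CP}.

Here we settle both cases, with a quantitative estimate and a converse. Let $(K,u)$ be a critical point, where $K$ has any finite number of triple junctions and crack tips, and impose the boundary conditions of \cite{BM}. Theorem~\ref{thm:main} states that the inequality
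\[
F(K',v)\ge F(K,u)+c\Bigl(\int_\Om\min\{|v-u|,1\}\,dx\Bigr)^2
\]
holds for all competitors close to $u$ in measure \emph{if and only if} the jump of $u$ does not vanish away from the tips and the second variation is positive definite. If some component of $\Om\setminus K$ carries no constraint, $u$ is taken modulo constants there. The exponent $2$ is optimal. The estimate is not contained in \cite{BM} even when $K$ is smooth.

As in \cite{FM,CL,AFM,BM}, we first treat regular perturbations of $K$ and then reduce to them by penalization and regularity theory. There are three steps.

The first step is an expansion of the energy in the reference configuration. At a tip the bulk part of the second variation has the same order as the length part, so positivity does not obviously imply coercivity. In polar coordinates the leading part turns out to be a sum of squares, exactly because of Griffith's condition, and this gives coercivity (Lemma~\ref{lem:tip}). Local minimality under regular perturbations follows, even if the perturbed crack winds around its tip.

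The second step shows that $u$ minimizes $F+\Lambda\|\cdot-u\|^2_{L^2}$ for large $\Lambda$. In \cite{BM} this comes from the calibration of \cite{Mor}. We use an approximate calibration away from the tips, which combines ideas of \cite{ABD,Mor} with paired calibrations \cite{LM,FHLS}. At the tips we use a blow-up, the theorem of Bonnet and David \cite{BD}, and a gluing argument which brings us back to the first step.

In the third step a competitor $v$ is replaced by a minimizer of $F+2\Lambda\|\cdot-v\|^2_{L^2}$. This is a Mumford--Shah minimizer with a bounded datum, so the $\e$-regularity theory applies to it, including the theory at tips \cite{AM,DFG,DF}. Small cracks far from $K$ are handled by a direct estimate; see \cite{CGP,BFG} for earlier results of this kind. The solution of the Mumford--Shah conjecture is not used in the proof.

We do not treat higher dimensions, or sets $K$ that reach the Dirichlet boundary. When the second variation is only semidefinite, the theorem rules out quadratic growth but does not decide local minimality.

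Section~\ref{sec:prel} recalls the regularity theory and Section~\ref{sec:set} states the main result. The second variation is studied in Section~\ref{sec:var}. The three steps occupy Sections~\ref{sec:weak}, \ref{sec:pen} and~\ref{sec:proof}. Section~\ref{sec:ex} gives stable critical points with tips, and the Appendix contains two technical lemmas.

\section{Notation and preliminaries}\label{sec:prel}

Throughout, $\Om\subset\R^2\simeq\mathbb C$ is bounded, connected and of class $C^3$, with outer normal $\nO$ and curvature $\HO=\dive\nO$. We write $\|\cdot\|_p$ for $L^p$ norms. We refer to \cite{AFP} for the space $SBV$, and set
\[
\F(v):=\int_\Om|\nabla v|^2\,dx+\hu(S_v),
\]
with $\F(v;A)$ its localization to a set $A$. For $v\in SBV$, $\nabla v$ is the approximate gradient.

\subsection{Geometric preliminaries}

\begin{definition}
A nonempty compact set $K\subset\Ob$ is a \emph{network} if it is a finite union of smooth simple closed curves and of arcs, smooth in their interior and $C^{1,\alpha}$ up to their endpoints for some $\alpha>0$, which meet one another and $\partial\Om$ only at endpoints. Every endpoint must be of one of the following kinds:
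\begin{itemize}
\item a \emph{tip}, that is, a point of $\Om$ where one arc ends;
\item a \emph{triple junction}, that is, a point of $\Om$ where three ends meet at equal angles;
\item a \emph{boundary point}, where one arc meets $\partial\Om$ orthogonally.
\end{itemize}
\end{definition}

We mark a point on each closed curve and view the curve as an arc with both ends there. Endpoints and marked points are called \emph{nodes}. On each arc, $\tau$ and $\nu$ are a unit tangent and a unit normal, $H=\dive_K\nu$, and a prime is the derivative along $\tau$. The space $H^1(K;\R^2)$ consists of the continuous fields which are $H^1$ on each arc, and its norm is denoted by $\|\cdot\|$.

Near a tip $p$ we use polar coordinates $(r,\theta)$ centered at $p$ in which $K=\{\theta=\pi+\vartheta(r)\}$, where $\vartheta(r)\to0$ and $r\vartheta'(r)\to0$ as $r\to0$.

\begin{definition}\label{def:conv}
Sets $K_n\subset\Ob$ \emph{converge regularly} to a network $K$ if they are unions of Lipschitz arcs with the same incidence relations as $K$, with boundary points on $\partial\Om$ and with converging nodes, and if the following hold.
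\begin{itemize}
\item[(a)] After removal of the discs of any fixed small radius around the tips, the arcs, parametrized with constant speed, converge in $W^{1,\infty}$.
\item[(b)] In a disc of fixed radius around each of its tips $p_n$, we have $K_n=\{p_n+re^{i\theta_n(r)}\}$, where each $\theta_n$ is bounded and locally Lipschitz, and
\[
\lim_{\delta\to0}\,\limsup_{n\to\infty}\,\sup_{0<r<\delta}|r\theta_n'(r)|=0 .
\]
\end{itemize}
\end{definition}

The tangents at the tips are not required to converge.

\subsection{Regularity of minimizers}

Let $A$ be relatively open in $\Ob$. We call $w$ a \emph{$(\Lambda,M)$-minimizer} in $A$ if, for some $g$ with $|g|,|w|\le M$ in $A$, it minimizes $\F(v)+\Lambda\|v-g\|_2^2$ among all $v\in SBV$ with $\{v\ne w\}\subset\subset A$. No condition is imposed on $A\cap\partial\Om$. We set $K_w:=\overline{S_w}\cap A$.

\begin{theorem}\label{thm:reg}
The following hold for $(\Lambda,M)$-minimizers $w$, on compact subsets of $A$ and with constants independent of $w$.
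\begin{itemize}
\item[(i)] \textup{(\cite{DCL}, \cite[Section 77]{Da})} $\hu(K_w\setminus S_w)=0$, and $\hu(K_w\cap B_r(x))\ge cr$ for $x\in K_w$ and $r\le r_0$.
\item[(ii)] \textup{(\cite[Theorem 1.3.3]{DF})} Let $B_{2r}(x)\subset\Om$ and $r\le r_0$. Suppose that $K_w\cap B_{2r}(x)$ is within Hausdorff distance $\e_0r$ of a radius, a diameter, or three radii at equal angles. Then $K_w\cap B_r(x)$ is $C^{1,\alpha}$-diffeomorphic to that model.
\item[(iii)] \textup{(\cite{Da96}, \cite{Da}, \cite[Chapter 3]{DF})} For every $\eta>0$ there is $\e>0$ with this property. If in \textup{(ii)} the model is a diameter or three radii, $r\le\e$, and both the Hausdorff distance and $\int_{B_{2r}(x)}|\nabla w|^2$ are at most $\e r$, then in $B_{cr}(x)$ the tangent to each arc is within $\eta$ of the corresponding direction of the model.
\item[(iv)] \textup{(\cite[Section 79]{Da}, \cite{MaSo}; see \cite[Theorem 2.3]{BM})} In a strip of fixed width along $\partial\Om$, the set $K_w$ is a finite disjoint union of curves, uniformly bounded in $C^{1,\alpha}$, which meet $\partial\Om$ orthogonally.
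\item[(v)] \textup{(\cite[Theorems 2.2.3, 1.4.6 and Corollary 4.4.3]{DF})} Let $w_n$ be such minimizers, let $x_n\in K_{w_n}$ stay away from $\partial\Om$, and let $r_n\to0$. A subsequence of $(K_{w_n}-x_n)/r_n$ converges, locally in the Hausdorff distance and with convergence of the rescaled Dirichlet energies, to the discontinuity set of a generalized global minimizer. This set has at most one unbounded component. If it is connected, then either it is a line or three half-lines at equal angles and the gradient vanishes, or the limit is a crack tip.
\end{itemize}
\end{theorem}

Here a crack tip is, up to rigid motions, sign and additive constants, the pair
\[
K_*=\{\theta=\pi\},\qquad u_*=\sqrt{2/\pi}\;r^{1/2}\sin(\theta/2),\quad|\theta|<\pi .
\]

\begin{theorem}[\cite{BD}; see also \cite{DDF}]\label{thm:BD}
If $B$ is a disc, $v\in SBV(B)$ and $\{v\ne u_*\}\subset\subset B$, then $\F(u_*;B)\le\F(v;B)$.
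\end{theorem}

The references state this for competitors with closed discontinuity set. The two formulations are equivalent by \cite{DCL}.

\begin{lemma}\label{lem:conv}
Let $K\subset A$ be a network and let $w_n$ be $(\Lambda,M)$-minimizers in $A$. Assume that $\hu\llcorner S_{w_n}\wto\hu\llcorner K$ in $A$, and that $|\nabla w_n|^2dx$ converges weakly to a measure with locally bounded density away from the tips. Then, in every compact neighborhood of $K$ in $A$, the sets $K_{w_n}$ converge regularly to $K$. The same holds locally if $A$ is a disc centered at the origin and $K=K_*\cap A$.
\end{lemma}

\begin{proof}
We refer to the items of Theorem~\ref{thm:reg}. By (i), $K_{w_n}\to K$ locally in the Hausdorff distance. Near points of $K$ other than tips, (ii)--(iv) show that $K_{w_n}$ has the same structure as $K$ and converges in $C^1$. By (ii), in a fixed disc around a tip $p$ the set $K_{w_n}$ is a single arc, $C^1$ up to its endpoint $p_n$. Since there are no endpoints near the other points of $K$, we have $p_n\to p$.

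Let $r_n\to0$ and apply (v) at $p_n$. Every point of the rescaled arcs is joined within them to arbitrarily large circles, so all components of the limit are unbounded. Hence the limit is connected. The origin must be the endpoint of a half-line, for otherwise (ii) would prevent $p_n$ from being an endpoint. By (iii) the rescaled arcs converge to this half-line in $C^1$ away from the origin. Since $r_n\to0$ was arbitrary, Definition~\ref{def:conv}(b) follows.
\end{proof}

\section{Setting and main result}\label{sec:set}

Let $\partial_D\Om$ be relatively open in $\partial\Om$, and let $\partial_N\Om:=\partial\Om\setminus\overline{\partial_D\Om}$. Let $K$ be a network disjoint from $\overline{\partial_D\Om}$, and let $u\in H^1(\Om\setminus K)\cap L^\infty(\Om)$ satisfy
\begin{equation}\label{eq:harm}
\int_\Om\nabla u\cdot\nabla z\,dx=0\qquad\text{for all }z\in H^1(\Om\setminus K)\text{ with }z=0\text{ on }\partial_D\Om .
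\end{equation}
By Lemma~\ref{lem:ell}, at each tip $p$ there is $k\in\R$ such that
\begin{equation}\label{eq:asym}
u=u(p)+kr^{1/2}\sin\tfrac\theta2+o(r^{1/2}),\qquad\nabla u=k\nabla\bigl(r^{1/2}\sin\tfrac\theta2\bigr)+o(r^{-1/2}).
\end{equation}
We denote by $u^\pm$ the traces on an arc, with $\nu$ pointing to the $+$ side.

\begin{definition}
The pair $(K,u)$ is \emph{critical} if $H=|\nabla u^+|^2-|\nabla u^-|^2$ on each arc and $k^2=2/\pi$ at each tip (Griffith's condition). It has \emph{non-vanishing jump} if $u^+\ne u^-$ at every point of every arc, endpoints included, except at the tips.
\end{definition}

Together with the angle conditions for a network, criticality means that the first variation vanishes; see \eqref{eq:first}.

\begin{definition}
An open set $U\subset\R^2$ is an \emph{admissible subdomain} if $K\subset U$, if $\overline U$ does not meet the relative boundary of $\partial_D\Om$, and if $\nabla u$ is bounded in $U\cap\Om$ outside every neighborhood of the tips. A function $v$ is \emph{admissible} if $v=u$ a.e.\ in $\Om\setminus U$ and $v=u$ on $\partial_D\Om$ in the sense of traces.
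\end{definition}

The bound on $\nabla u$ only concerns the Dirichlet datum. The bounds on $u$ and $\nabla u$ are also used in \cite{BM} (see Theorem~2.4 and Section~7 there).

Let $H^1_U$ be the space of $z\in H^1(\Om\setminus K)$ which vanish in $\Om\setminus U$ and on $\partial_D\Om$. Let $\Cc$ be the finite-dimensional space of $\sigma\in H^1_U$ with $\nabla\sigma=0$. It is $\{0\}$ unless some component of $\Om\setminus K$ carries no constraint. Adding $\sigma\in\Cc$ to $u$ costs no energy, so we set
\[
d(v,w):=\int_\Om\min\{|v-w|,1\}\,dx,\qquad D(v):=\inf_{\sigma\in\Cc}d(v,u+\sigma).
\]

For a closed set $K'$, let $m(K')$ be the infimum of $F(K',v)$ over admissible $v$. Define
\[
V:=\{\xi\in H^1(K;\R^2):\ \xi\cdot\nO=0\text{ on }K\cap\partial\Om\}.
\]
We shall see in Proposition~\ref{prop:q} that a critical pair determines a unique continuous quadratic form $q$ on $V$ such that
\begin{equation}\label{eq:defq}
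m(\Phi_t(K))=F(K,u)+t^2q(X|_K)+o(t^2)
\end{equation}
whenever $\Phi_t$ is the flow of a field $X\in C^2_c(U\setminus\overline{\partial_D\Om};\R^2)$ tangent to $\partial\Om$. Thus $2q$ is the second variation. We call $\xi\in V$ a \emph{reparametrization} if $\xi\cdot\nu=0$ on $K$ and $\xi=0$ at the tips. Such a field also vanishes at junctions and boundary points.

\begin{definition}
A critical pair is \emph{strictly stable} in $U$ if $q(\xi)>0$ for every $\xi\in V$ which is not a reparametrization.
\end{definition}

If $K$ is a smooth curve joining two boundary points, then $2q(\xi)$ is the form of \cite{BM} evaluated at $\xi\cdot\nu$, by \cite[Corollary 4.9]{BM} and density. So the two notions of strict stability agree.

\begin{theorem}\label{thm:main}
Let $(K,u)$ be a critical pair and let $U$ be an admissible subdomain. The following are equivalent.
\begin{itemize}
\item[(i)] The pair has non-vanishing jump and is strictly stable in $U$.
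\item[(ii)] There exist $c,\delta>0$ such that
\begin{equation}\label{eq:main}
\F(v)\ge F(K,u)+c\,D(v)^2
\end{equation}
for every admissible $v\in SBV(\Om)$ with $d(v,u)\le\delta$.
\end{itemize}
\end{theorem}

\begin{remark}
Applying \eqref{eq:main} to truncations gives $F(K',v)\ge F(K,u)+cD(v)^2$ for every closed $K'$ and every admissible $v\in H^1(\Om\setminus K')$ with $d(v,u)\le\delta$; see \cite[Proposition 4.4]{AFP}. Since $d(v,u)\le\|v-u\|_1$, condition (i) implies that $u$ is an $L^1$-local minimizer, isolated modulo $\Cc$.
\end{remark}

\begin{remark}
The exponent $2$ cannot be lowered, as $v=u+tz$ with $z\in H^1_U\setminus\Cc$ shows. Nor can $d$ be replaced by the $L^1$ distance: a large constant on a tiny disc changes the energy by an arbitrarily small amount. For uniformly bounded competitors the two distances are equivalent.
\end{remark}

\begin{remark}
The network structure is the general one. Suppose that a bounded $u\in SBV(\Om)$ is an $L^1$-local minimizer under the Dirichlet condition, and that $\overline{S_u}$ is nonempty and avoids $\overline{\partial_D\Om}$. Then $u$ is a minimizer in small discs. By \cite[Theorem 1.1]{De}, Theorem~\ref{thm:reg} and \cite{KLM}, the pair $(\overline{S_u},u)$ is critical in the above sense.
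\end{remark}

\section{Computation of the second variation}\label{sec:var}

From now on $(K,u)$ is critical and $U$ is admissible. Fix relatively open subsets $N_0\subset\subset N_1\subset\subset N$ of $\Ob$ with $K\subset N_0$ and $\overline N\subset U\setminus\overline{\partial_D\Om}$. Let $\varrho(x)$ be the minimum of $1$ and the distance from $x$ to the tips. Then $|\nabla u|^2\le C/\varrho$ in $U\cap\Om$, and $|H|\le C/\varrho$. For a vector field $X$ we set
\[
\|X\|_*^2:=\|X\|_\infty^2+\int_\Om\frac{|DX|^2}{\varrho}\,dx .
\]

A \emph{deformation with velocity $X$} is a family of bi-Lipschitz maps $\Phi_t$ of $\Ob$ onto itself, equal to the identity outside a compact subset of $U\setminus\overline{\partial_D\Om}$, such that $\Phi_t=Id+tX+O(t^2)$ in $W^{1,\infty}$. Put
\[
A_1(X):=(\dive X)I-DX-DX^T,\qquad A_2(X):=DX\,DX^T-(\det DX)I,
\]
and define
\begin{align*}
Q(X,z):={}&\int_\Om\bigl(|\nabla z|^2+2A_1(X)\nabla u\cdot\nabla z+A_2(X)\nabla u\cdot\nabla u\bigr)dx+\frac12\int_K(\nu\cdot X')^2d\hu\\
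&-\frac12\int_{\partial\Om}\HO|\nabla u|^2|X|^2d\hu-\frac12\sum_{K\cap\partial\Om}\HO|X|^2 .
\end{align*}
For smooth fields in the interior, the following expansion also appears in \cite[Section 3]{De}.

\begin{lemma}\label{lem:exp}
If $\Phi_t$ is a deformation with velocity $X$, then, uniformly in $z\in H^1_U$,
\[
F\bigl(\Phi_t(K),(u+tz)\circ\Phi_t^{-1}\bigr)=F(K,u)+t^2Q(X,z)+O(t^3)\bigl(1+\|\nabla z\|_2^2\bigr).
\]
\end{lemma}

\begin{proof}
Let $A(M):=(\det M)M^{-1}M^{-T}$. By a change of variables, the left-hand side equals
\begin{equation}\label{eq:lag}
\int_\Om A(D\Phi_t)\nabla(u+tz)\cdot\nabla(u+tz)\,dx+\int_K|\Phi_t'|\,d\hu .
\end{equation}
With $W:=\Phi_t-Id$ we have
\[
A(D\Phi_t)=I+A_1(W)+A_2(W)+O(t^3),\qquad|\Phi_t'|=1+\tau\cdot W'+\tfrac12(\nu\cdot W')^2+O(t^3).
\]
The term $2t\int\nabla u\cdot\nabla z$ vanishes by \eqref{eq:harm}. We claim that the terms linear in $W$ satisfy
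\begin{equation}\label{eq:first}
\int_\Om A_1(W)\nabla u\cdot\nabla u+\int_K\tau\cdot W'=\int_{\partial\Om}|\nabla u|^2\,W\cdot\nO+\sum_{K\cap\partial\Om}W\cdot\nO .
\end{equation}
Indeed, $A_1(W)\nabla u\cdot\nabla u=\dive\bigl(|\nabla u|^2W-2(W\cdot\nabla u)\nabla u\bigr)$, and we integrate by parts outside small discs around the nodes. The integrals over the arcs cancel by criticality. At a junction the three tangents sum to zero. By \eqref{eq:asym}, a tip $p$ contributes in the limit $(1-\pi k^2/2)\,W(p)\cdot\tau=0$, with $\tau$ pointing out of $K$. This proves \eqref{eq:first}.

Since $\Phi_t$ preserves $\partial\Om$, we have $W\cdot\nO=-\frac12\HO|W|^2+O(t^3)$ on $\partial\Om$. It remains to substitute $W=tX+O(t^2)$.
\end{proof}

The gradients of functions in $H^1_U$ form a closed subspace of $L^2$. Hence $Q(X,\cdot)$ has a unique minimizer $z_X\in H^1_U$ orthogonal to $\Cc$ in $L^2$. It is linear in $X$, and
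\begin{equation}\label{eq:zX}
Q(X,z)=Q(X,z_X)+\|\nabla(z-z_X)\|_2^2,\qquad\|\nabla z_X\|_2\le C\|X\|_* .
\end{equation}

Let $b$ denote a list of vectors, one at each node, tangent to $\partial\Om$ at boundary points. Fix $C^2$ fields $Y_b$, linear in $b$, which take these values at the nodes, are tangent to $\partial\Om$, are constant near each interior node, and vanish outside a compact subset of $N_0$. The time-one flow $\Psi_b$ of $Y_b$ satisfies
\[
\Psi_b=Id+Y_b+O(|b|^2)\quad\text{in }C^1 .
\]
Every small displacement of the nodes which keeps boundary points on $\partial\Om$ is produced by $\Psi_b$ for a unique small $b$.

Let $E=E_\delta$ be the extension operator of Lemma~\ref{lem:ext}, for some small $\delta$. For $\xi\in V$ with nodal values $b$ we define
\[
X_\xi:=Y_b+E(\xi-Y_b),\qquad z_\xi:=z_{X_\xi},\qquad q(\xi):=Q(X_\xi,z_\xi).
\]
Since $\|X_\xi\|_*\le C\|\xi\|$, the form $q$ is continuous on $V$.

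If $X_0$ is Lipschitz, supported in $N_0$ and zero on $\partial\Om$, then $\Psi_{tb}+tX_0$ is a deformation with velocity $Y_b+X_0$. Indeed, it is a small Lipschitz perturbation of the identity which preserves $\partial\Om$.

\begin{proposition}\label{prop:q}
For every deformation with velocity $X$ we have $Q(X,z_X)=q(X|_K)$, and \eqref{eq:defq} holds. Moreover $q(\xi+\xi_0)=q(\xi)$ for every $\xi\in V$ and every reparametrization $\xi_0$.
\end{proposition}

\begin{proof}
Minimizing over $z$ in Lemma~\ref{lem:exp} gives
\[
m(\Phi_t(K))=F(K,u)+t^2Q(X,z_X)+o(t^2).
\]
Choose $b(t)$ such that $\Psi_{b(t)}=\Phi_t$ at the nodes. Then $\Psi_{b(t)}+E\bigl((\Phi_t-\Psi_{b(t)})|_K\bigr)$ is a deformation with velocity $X_\xi$, where $\xi=X|_K$, and it agrees with $\Phi_t$ on $K$. The two expansions of $m(\Phi_t(K))$ must coincide, which proves the first assertion.

Traces of $C^2$ fields are dense in $V$, so \eqref{eq:defq} determines $q$. By Hardy's inequality and $|H|\le C/\varrho$, the fields $f\tau$, with $f$ smooth and zero near the endpoints, are dense among reparametrizations. Extend such a field to a smooth field $T$ compactly supported in $N_0\cap\Om$. Its flow $\Theta_t$ preserves $K$. If $\Phi_t$ is the flow of a $C^2$ field $X$, then $\Phi_t\circ\Theta_t$ has velocity $X+T$ and produces the same sets as $\Phi_t$. Hence $q(X|_K+f\tau)=q(X|_K)$, and we conclude by continuity.
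\end{proof}

\begin{remark}\label{rem:dot}
Set $\dot u_\xi:=z_\xi-X_\xi\cdot\nabla u$. \emph{If $\dot u_\xi\in H^1(\Om\setminus K)$, then $\xi$ vanishes at the tips.} Indeed, in that case $X_\xi\cdot\nabla u\in H^1(\Om\setminus K)\subset L^4(\Om)$. If $\xi(p)\neq0$, then \eqref{eq:asym} and the continuity of $X_\xi$ give $|X_\xi\cdot\nabla u|\ge cr^{-1/2}$ in a sector at $p$, and $r^{-1/2}$ is not in $L^4$ there.
\end{remark}

\subsection{The second order condition}

The next lemma does not assume stability.

\begin{lemma}\label{lem:tip}
There exist $\rho,c>0$ with the following property. Let $\xi\in V$ vanish at the tips and outside the discs $B_\rho(p)$ centered at the tips, and let $\xi(x)\cdot(x-p)=0$ in $B_\rho(p)$. Then $q(\xi)\ge c\|\xi\|^2$.
\end{lemma}

\begin{proof}
By density we may assume that $\xi=ia(r)(x-p)$ in each disc, with $a\in C_c^\infty(0,\rho)$. Put $\beta:=ra'$. Hardy's inequality gives $\int a^2dr\le4\int\beta^2dr$, so it suffices to bound $q(\xi)$ from below by $c\sum_p\int\beta^2dr$. In this proof $o(1)$ refers to $\rho\to0$.

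Let $\Phi_t$ rotate each circle $\partial B_r(p)$ by the angle $ta(r)$, and let $X$ be its velocity. With $v=u+tz$, the energy of $v\circ\Phi_t^{-1}$ in $B_\rho(p)$ is
\[
\int_{B_\rho(p)}\Bigl((v_r-ta'v_\theta)^2+\frac{v_\theta^2}{r^2}\Bigr)dx+\int_0^\rho\sqrt{1+r^2(\vartheta'+ta')^2}\,dr .
\]
With $G:=r^{-1}u_\theta\,e_r+u_r\,e_\theta$, the coefficient of $t^2$ is
\[
\int_{B_\rho(p)}|\nabla z-\beta G|^2dx-\int_{B_\rho(p)}\beta^2u_r^2\,dx+\frac12\int_0^\rho\frac{\beta^2}{(1+r^2\vartheta'^2)^{3/2}}\,dr .
\]
By \eqref{eq:asym} and Griffith's condition,
\[
\int_{\partial B_r(p)}u_r^2\,d\hu=\frac{\pi k^2}4+o(1)=\frac12+o(1).
\]
So the last two terms cancel to leading order. Lemma~\ref{lem:exp} then gives
\begin{equation}\label{eq:sos}
Q(X,z)\ge\sum_p\Bigl(\int_{B_\rho(p)}|\nabla z-\beta G|^2dx-o(1)\int_0^\rho\beta^2dr\Bigr).
\end{equation}

Now let
\[
\psi:=-r^{1/2}a(r)\sin(\theta-\vartheta(r)),\qquad\Sigma:=r^{-1}\psi_\theta\,e_r-\psi_r\,e_\theta .
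\]
Since $\psi\in H^1_0(B_\rho(p)\setminus K)$, we have $\int\Sigma\cdot\nabla z=0$. Also $\|\Sigma\|_2^2\le C\int\beta^2$. Using \eqref{eq:asym} and
\[
\int_{-\pi}^\pi\cos\tfrac\theta2\cos\theta\,d\theta=\tfrac43,\qquad\int_{-\pi}^\pi\sin\tfrac\theta2\sin\theta\,d\theta=\tfrac83,
\]
we find
\[
\int\beta G\cdot\Sigma\,dx=\frac k2\int_0^\rho\beta\Bigl(-\frac43a+\frac83\Bigl(\frac a2+\beta\Bigr)\Bigr)dr+o(1)\int_0^\rho\beta^2dr=\Bigl(\frac{4k}3+o(1)\Bigr)\int_0^\rho\beta^2dr .
\]
By the Cauchy--Schwarz inequality, $\int_{B_\rho(p)}|\nabla z-\beta G|^2\ge c\int\beta^2$ with $c$ independent of small $\rho$. We insert this in \eqref{eq:sos} and minimize over $z$.
\end{proof}

Fix $\rho$ as in the lemma, so small that the discs $B_{3\rho}(p)$ are disjoint, lie in $N_0\cap\Om$, and each $Y_b$ is constant on them. We call the sets $K\cap B_\rho(p)$ \emph{terminal pieces}, and the arcs that remain after removing them \emph{core arcs}. A field $\xi$ is \emph{angular} if $(\xi(x)-\xi(p))\cdot(x-p)=0$ on each terminal piece. Define
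\[
V_0:=\{\xi\in V\text{ angular}:\ \tau\cdot\xi'\text{ is constant on each core arc},\ \tau\cdot\xi=0\text{ at marked points}\}.
\]
For every $\xi\in V$ there is exactly one reparametrization $f\tau$ with $\xi-f\tau\in V_0$. Indeed, angularity determines $f$ on the terminal pieces, and Hardy's inequality gives $f\tau\in H^1$ there. On a core arc the end values of $f$ are then known, and $f'$ is prescribed up to a constant. By Proposition~\ref{prop:q}, \emph{strict stability is equivalent to $q>0$ on $V_0\setminus\{0\}$}.

\begin{proposition}\label{prop:gard}
There is $c_0>0$ with the following property. Let $\xi_n\wto\xi$ in $V$, with $\xi_n$ angular and $\tau\cdot\xi_n'\to\tau\cdot\xi'$ in $L^2$ on the core arcs. Then
\[
q(\xi_n)\ge q(\xi)+c_0\|\xi_n-\xi\|^2-o(1).
\]
\end{proposition}

\begin{proof}
Since $q(\xi_n)=q(\xi)+q(\xi_n-\xi)+o(1)$, we may assume $\xi=0$. Then $\xi_n\to0$ uniformly. Subtracting $Y_{b_n}\to0$, where $b_n$ are the nodal values, we may assume that $\xi_n$ vanishes at the nodes.

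Write $q(\zeta)=\frac12\int_K(\nu\cdot\zeta')^2+q_0(\zeta)$. If $\zeta$ and $\tilde\zeta$ vanish at the nodes, then Proposition~\ref{prop:q} and density allow us to compute $q_0$ with any of the extensions $E_\delta$. So the associated bilinear form satisfies
\[
|q_0(\zeta,\tilde\zeta)|\le C\|E_\delta\zeta\|_*\|E\tilde\zeta\|_*
\]
with $C$ independent of $\delta$.

Let $\eta$ be a cutoff equal to $1$ on the discs $B_{\rho/2}(p)$ and supported in the discs $B_\rho(p)$. By Lemma~\ref{lem:ext},
\[
\limsup_n\|E_\delta((1-\eta)\xi_n)\|_*^2\le C\delta\qquad\text{for every small }\delta .
\]
Thus $q_0(\xi_n)=q_0(\eta\xi_n)+o(1)$. Since $(\eta\xi_n)'-\eta\xi_n'\to0$ uniformly,
\[
q(\xi_n)=q(\eta\xi_n)+\frac12\int_K(1-\eta^2)(\nu\cdot\xi_n')^2+o(1).
\]
By Lemma~\ref{lem:tip}, $q(\eta\xi_n)\ge c\int_K\eta^2|\xi_n'|^2-o(1)$. On the core arcs $\tau\cdot\xi_n'\to0$ in $L^2$. On the terminal pieces, for $r\ge\rho/2$, the derivative $\xi_n'$ is parallel to $e_\theta$ up to a uniformly small error, and $|e_\theta\cdot\nu|\ge\frac12$. So the second term is at least $c\int_K(1-\eta^2)|\xi_n'|^2-o(1)$. Adding the two bounds concludes the proof.
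\end{proof}

\section{Local minimality under regular perturbations}\label{sec:weak}

\begin{theorem}\label{thm:weak}
Let $(K,u)$ be strictly stable in $U$, and let $K_n\to K$ regularly. Then there are $c>0$ and, for large $n$, uniformly bi-Lipschitz maps $\Phi_n$ of $\Ob$ onto itself, equal to the identity outside $N_0$ and converging uniformly to it, such that $\Phi_n(K)=K_n$ and
\[
F\bigl(K_n,(u+z)\circ\Phi_n^{-1}\bigr)\ge F(K,u)+c\bigl(\|\Phi_n-Id\|_\infty^2+\|\nabla z\|_2^2\bigr)\qquad\text{for all }z\in H^1_U .
\]
In particular $m(K_n)\ge F(K,u)$ for large $n$.
\end{theorem}

\begin{proof}
We often omit the index $n$, and $o(1)$ refers to $n\to\infty$.

\smallskip\noindent\emph{Step 1. Construction of $\Phi$.}
Define $\gamma:K\to K_n$ as follows. On a terminal piece,
\[
\gamma(x)=p_n+e^{ia(r)}(x-p),\qquad r=|x-p| .
\]
By Definition~\ref{def:conv}, $a$ is bounded, $a(\rho)=o(1)$, and $\beta:=ra'$ tends to $0$ uniformly. On each core arc, $\gamma$ has constant speed. Nodes go to the corresponding nodes, and marked points move along their normal lines. Then $\gamma\to Id$ in $W^{1,\infty}$ on the core arcs.

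Extend $a$ affinely on $[\rho,2\rho]$ with $a(2\rho)=0$, and by zero afterwards. Let $R_a:=(e^{ia(r)}-1)(x-p)$ in each $B_{2\rho}(p)$, and $R_a:=0$ elsewhere. Choose $b=o(1)$ with $\Psi_b=\gamma$ at the nodes. The field $\gamma-\Psi_b-R_a$ on $K$ vanishes at the nodes and on the terminal pieces, and it is $o(1)$ in $W^{1,\infty}$. Let $X_0$ be its extension by $E_\delta$, with $\delta$ fixed so small that $X_0=0$ in the discs $B_{\rho/2}(p)$. Set
\[
\Phi^t:=\Psi_{tb}+R_{ta}+tX_0,\qquad\Phi:=\Phi^1,\qquad X:=Y_b+ia(r)(x-p)+X_0,\qquad\xi:=X|_K .
\]

The map $Id+R_{ta}$ rotates circles and is bi-Lipschitz with constant $1+o(1)$. The map $\Phi^t$ differs from it by $o(1)$ in $W^{1,\infty}$ and preserves $\partial\Om$. Hence the $\Phi^t$, $|t|\le1$, are uniformly bi-Lipschitz maps of $\Ob$ onto itself, and $\Phi(K)=K_n$. For fixed $n$ they form a deformation with velocity $X$.

The field $\xi$ is angular. Hardy's inequality and Lemma~\ref{lem:ext} give
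\begin{equation}\label{eq:ctrl}
|b|^2+\sum_p\Bigl(a(\rho)^2+\int_0^{2\rho}(a^2+\beta^2)\,dr\Bigr)+\|X_0|_K\|^2+\|X_0\|_*^2\le C\|\xi\|^2 .
\end{equation}
Consequently $\|X\|_*+\|\Phi-Id\|_\infty\le C\|\xi\|$.

\smallskip\noindent\emph{Step 2. Expansion of the energy.}
Let $f(t)$ be the energy \eqref{eq:lag} for $\Phi^t$ and $z$. By Lemma~\ref{lem:exp}, $f'(0)=0$ and $f''(0)=2Q(X,z)$.

The integrands in \eqref{eq:lag} do not change if $D\Phi^t$ is multiplied on the left by a rotation. So we may replace $D\Phi^t$ by the matrix $M_t$ which equals $I+t\beta\,e_\theta\otimes e_r$ in the discs $B_{\rho/2}(p)$ and $D\Phi^t$ elsewhere. Let
\[
\mu:=|b|+|DX_0|+|\beta|+|a|\mathbf 1_{\{r>\rho/2\}} ,
\]
which tends to $0$ uniformly. For $t\in[0,1]$ we have
\[
|M_t-I|+|\partial_tM_t|\le C\mu,\qquad|\partial_t^2M_t|\le C\mu^2,\qquad|\partial_t^2M_t-\partial_t^2M_t|_{t=0}|\le o(1)\mu^2 .
\]
The same bounds hold for $M_t\tau$ on $K$, with $|X_0'|$ in place of $|DX_0|$ in the definition of $\mu$. Differentiating under the integral sign, we obtain
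\[
|f''(t)-f''(0)|\le o(1)\Bigl(\int_{N_0}\mu^2|\nabla u|^2+\int_K\mu^2+\|\nabla z\|_2^2\Bigr)\le o(1)\bigl(\|\xi\|^2+\|\nabla z\|_2^2\bigr),
\]
where the last step uses \eqref{eq:ctrl}. By Taylor's formula, \eqref{eq:zX} and Proposition~\ref{prop:q},
\begin{equation}\label{eq:tay}
f(1)-F(K,u)\ge q(\xi)+\|\nabla(z-z_X)\|_2^2-o(1)\bigl(\|\xi\|^2+\|\nabla z\|_2^2\bigr).
\end{equation}

\smallskip\noindent\emph{Step 3. Coercivity.}
We claim that $q(\xi_n)\ge c\|\xi_n\|^2$ for some $c>0$ and all large $n$. Since $\|\nabla z_X\|_2\le C\|\xi\|$, the theorem then follows from \eqref{eq:tay}.

On a core arc put $\tilde\xi:=\gamma-Id$. As $|\gamma'|$ is constant, so is $\tau\cdot\tilde\xi'+\frac12|\tilde\xi'|^2$. Moreover $\tilde\xi-\xi=O(|b|^2+\sum_pa(\rho)^2)$ in $W^{1,\infty}$ on the arc. Thus $\tau\cdot\xi_n'$ differs from a constant by $o(\|\xi_n\|)$ in $L^2$.

If the claim fails, a subsequence of $\hat\xi_n:=\xi_n/\|\xi_n\|$ satisfies $\limsup q(\hat\xi_n)\le0$ and converges weakly to some $\hat\xi$. By what we just saw, $\hat\xi\in V_0$ and Proposition~\ref{prop:gard} applies. It gives
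\[
q(\hat\xi)+c_0\limsup_n\|\hat\xi_n-\hat\xi\|^2\le0 .
\]
Strict stability forces $\hat\xi=0$ and $\hat\xi_n\to0$ strongly, which is impossible.
\end{proof}

\section{The penalized problem}\label{sec:pen}

In this section we assume condition (i) of Theorem~\ref{thm:main}. In particular $\F(u)=F(K,u)$.

\begin{theorem}\label{thm:pen}
There is $\Lambda>0$ such that $\F(w)+\Lambda\|w-u\|_2^2\ge\F(u)$ for every $w\in SBV(\Om)$ with $w=u$ a.e.\ outside $N$.
\end{theorem}

For a bounded $w\in SBV(\Om)$ we write $y:=w-u$. For a Lipschitz function $\chi$ we set
\[
\F_\chi(w):=\int_\Om\chi|\nabla w|^2dx+\int_{S_w}\chi\,d\hu,\qquad
\E(w;\chi):=\F_\chi(w)-\F_\chi(u)+2\int_\Om y\,\nabla\chi\cdot\nabla u\,dx .
\]
Note that $\E$ is linear in $\chi$ and that $\E(w;1)=\F(w)-\F(u)$.

\subsection{An approximate calibration}

\begin{lemma}\label{lem:cal}
Let $\chi\ge0$ be Lipschitz, with compact support in $U\setminus\overline{\partial_D\Om}$ containing no tip. Then, for every bounded $w\in SBV(\Om)$,
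\[
\E(w;\chi)\ge\frac12\int_\Om\chi|\nabla y|^2dx-C\int_{\supp\chi}y^2dx .
\]
The constant depends only on $\|\chi\|_{W^{1,\infty}}$ and on the following data near $\supp\chi$: the $C^{1,1}$ geometry of $K$ and $\partial\Om$, the one-sided $C^{0,1/2}$ norms of $\nabla u$, and a positive lower bound for $|u^+-u^-|$.
\end{lemma}

\begin{proof}
By a partition of unity we may assume that $\chi$ is supported in a small disc $B$ centered at some $x_0\in\Ob$, such that $(B\cap\Om)\setminus K$ has $J\le3$ components $\Om_i$, all adjacent to $x_0$. Let $K_{ij}$ be the arc between $\Om_i$ and $\Om_j$, let $\nu_{ij}$ be its normal pointing into $\Om_i$, and let $d_{ij}:=\dist(\cdot,K_{ij})$. We may assume $d_{ij}\le\frac16$ in $B$.

\smallskip\noindent\emph{Step 1. The fields.}
There are Lipschitz fields $p_i$ on $B$, tangent to $\partial\Om$, such that
\[
|p_i|\le\tfrac23,\qquad|p_i-p_j|=1-d_{ij}\ \text{ in }B,\qquad p_i-p_j=\nu_{ij}\ \text{ on }K_{ij}.
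\]
For $J=1$ take $p_1=0$. For $J=2$ take $p_1=-p_2=\frac12(1-d_{12})\bar\nu$, where $\bar\nu$ is a Lipschitz unit field which extends $\nu_{12}$ and is tangent to $\partial\Om$. Such a field exists by the orthogonality at boundary points.

For $J=3$ let the $p_i(x)$ be the vertices of a triangle with barycenter $0$ and side lengths $1-d_{ij}(x)$. This leaves one angle of rotation free. The last condition prescribes the angle as a Lipschitz function on each $K_{ij}$. The three prescriptions agree at $x_0$, because $\nu_{12}+\nu_{23}+\nu_{31}=0$ there. We extend the angle to a Lipschitz function on $B$. Since $|p_i(x_0)|=1/\sqrt3$, we have $|p_i|\le\frac23$ if $B$ is small.

The function $\nabla u\cdot(p_k-p_j)$ is $C^{0,1/2}$ in $\overline{\Om_k}$ and vanishes on $K_{kj}$. So there is $L$ such that
\[
|\nabla u|\le L,\qquad|\nabla u\cdot(p_k-p_j)|\le L\sqrt{d_{kj}}\qquad\text{in }\Om_k .
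\]
Let $u_i$ be a Lipschitz extension of $u|_{\Om_i}$ to $B$. As the jump does not vanish, for small $B$ we can fix $\delta>0$ with $\delta L\le\frac1{50}$ and $|u_i-u_j|\ge2\delta$ for $i\neq j$. Define
\[
\omega(s):=(1-s^2/\delta^2)_+^2,\qquad T(s):=s\,\omega(s),\qquad P_w:=\sum_i\omega(w-u_i)\,p_i .
\]
Note that $T^2\le\delta^2(1-\omega)$. We call $(u_i-\delta,u_i+\delta)$ the $i$-th band. The bands are disjoint.

\smallskip\noindent\emph{Step 2. The jumps.}
Denote jumps across $S_w$ by brackets. Put $Z:=[P_w]+2[T(y)]\nabla u$ on $S_w\setminus K$, and $Z:=[P_w]$ on $S_w\cap K$. We claim that $|Z|\le1$.

For $s,t\in[0,1]$, the vector $sp_i-tp_j$ is a convex combination of $p_i-p_j$, $p_i$, $-p_j$ and $0$. Hence $|[P_w]|\le1$. This settles the points of $K$, and the points of $\Om_k$ where no trace of $w$ lies in the $k$-th band. At a point of $\Om_k$ where no trace lies in another band, $|Z|\le\frac23+4\delta L\le1$.

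In the remaining case one trace lies in the $k$-th band and the other in the $j$-th band, $j\ne k$. Then $\pm Z=W+2T\nabla u$, where $W=sp_k-tp_j$ and $T^2\le\delta^2(1-s)$. With $\kappa:=1-st$ and $d:=d_{kj}$ we have
\[
|W|\le(1-\kappa)(1-d)+\tfrac23\kappa\le1-d-\tfrac\kappa6,\qquad|W-(p_k-p_j)|\le2\kappa,\qquad|T|\le\delta\sqrt\kappa .
\]
Therefore
\[
|Z|^2\le1-d-\tfrac\kappa6+4\delta L\sqrt{\kappa d}+8\delta L\kappa+4\delta^2L^2\kappa\le1-\kappa\bigl(\tfrac16-8\delta L-8\delta^2L^2\bigr)\le1 .
\]

\smallskip\noindent\emph{Step 3. Integration by parts.}
Apply the Gauss--Green formula in $\Om$ to the $SBV$ fields $\chi P_w$ and $\chi P_u$, and in each $\Om_i$ to $\chi T(y)\nabla u$. There are no boundary terms, since the $p_i$ are tangent to $\partial\Om$ and $u$ satisfies the Neumann condition. Also $[P_u]\cdot\nu=1$ on $K$. Denoting by $\dive$ the absolutely continuous part of the divergence, we get from Step~2
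\begin{align*}
\int_{S_w}\chi-\int_K\chi&\ge\int_{S_w}\chi Z\cdot\nu_w-\int_K\chi\\
&=-\int_\Om\bigl(\dive(\chi P_w)-\dive(\chi P_u)\bigr)-2\int_\Om\bigl(\chi T'(y)\nabla y+T(y)\nabla\chi\bigr)\cdot\nabla u .
\end{align*}
In $\Om_k$ we have $P_u=p_k$ and
\[
\dive(\chi P_w)=\sum_i\Bigl(\omega(w-u_i)\dive(\chi p_i)+\chi\,\omega'(w-u_i)\,p_i\cdot(\nabla w-\nabla u_i)\Bigr).
\]
The terms with $i\ne k$ vanish unless $|y|\ge\delta$. Moreover $|1-\omega(y)|+|T(y)-y|\le Cy^2$ and $|\omega'(y)|+|T'(y)-1|\le C|y|$. It follows that
\[
\int_{S_w}\chi-\int_K\chi\ge-2\int_\Om(\chi\nabla y+y\nabla\chi)\cdot\nabla u-C\int_{\supp\chi}\bigl(\chi|y||\nabla y|+y^2\bigr).
\]
We add the identity $\int\chi(|\nabla w|^2-|\nabla u|^2)=\int\chi(|\nabla y|^2+2\nabla u\cdot\nabla y)$ and use Young's inequality.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pen}}

If $w=u$ outside $N$, then $\E(w;\chi)$ depends only on the values of $\chi$ near $\overline N$. So Lemma~\ref{lem:cal} proves the theorem when there are no tips.

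In general we rescale around each tip $p$ by $v\mapsto\ell^{-1/2}(v(p+\ell\,\cdot)-u(p))$ and let $\ell\to0$. Up to a sign, the rescalings $u_\ell$ of $u$ converge to $u_*$, and their energies converge. In the rescaled variables we use two radial cutoffs. The first, $\chi_0$, equals $1$ in $B_1$, equals $1-(r-1)^2$ in $B_2\setminus B_1$, and vanishes outside $B_2$. The second, $\chi_1$, equals $1$ in $B_5$, is affine in $r$ on $B_6\setminus B_5$, and vanishes outside $B_6$. By Lemmas~\ref{lem:cal} and~\ref{lem:ell}, in the rescaled variables
\begin{equation}\label{eq:mid}
\E(w;\chi_1-\chi_0)\ge\frac12\int(\chi_1-\chi_0)|\nabla y|^2-C_1\int_{B_6}y^2,
\end{equation}
with $C_1$ independent of $\ell$.

In the original variables, let $\chi_\infty$ be $1$ minus the sum of the cutoffs $\chi_1$ at all tips. Lemma~\ref{lem:cal} gives $\E(w;\chi_\infty)\ge-C(\ell)\int_{\supp\chi_\infty}y^2$. Let $\lambda>0$ be a constant, to be chosen independently of $\ell$. Define
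\[
\Lambda_\ell:=\lambda\ell^{-2}\ \text{ on the discs }B_{4\ell}(p),\qquad\Lambda_\ell:=C(\ell)+\ell^{-3}\ \text{ elsewhere}.
\]
Let $w=w_\ell$ minimize $G(w):=\F(w)+\int\Lambda_\ell\,y^2$ among functions equal to $u$ outside $N$. A bounded minimizer exists by truncation and compactness in $SBV$. It suffices to show that $G(w)\ge\F(u)$ for some $\ell$.

Comparing $w$ with $u$ and rescaling, we have
\begin{equation}\label{eq:G}
0\ge\frac{G(w)-\F(u)}\ell\ge\sum_p\Bigl(\E(w;\chi_1)+\lambda\int_{B_4}y^2+\frac1\ell\int_{B_6\setminus B_4}y^2\Bigr).
\end{equation}
Here and below, each term refers to the rescaled functions at $p$.

\smallskip\noindent\emph{Step 1. Convergence to the crack tip.}
We have $\E(w;\chi_1)\ge\F_{\chi_1}(w)-\F_{\chi_1}(u_\ell)-C\|y\|_{L^2(B_6\setminus B_4)}$. So \eqref{eq:G} shows that $\F_{\chi_1}(w)$ is bounded and that $y\to0$ in $L^2(B_6\setminus B_4)$.

Truncate $w$ at a level larger than $\sup_{B_6}|u_*|$. The truncations converge along subsequences to $SBV_{\rm loc}(B_6)$ functions which equal $u_*$ outside $B_4$. Lower semicontinuity and Theorem~\ref{thm:BD} give $\liminf\F_{\chi_1}(w)\ge\F_{\chi_1}(u_*)$ at every tip. Returning to \eqref{eq:G}, we conclude that
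\[
w\to u_*\ \text{ in }L^2(B_6),\qquad\F_{\chi_1}(w)\to\F_{\chi_1}(u_*).
\]
The Dirichlet and length terms are separately lower semicontinuous on open sets. Hence each of them converges weakly, as a measure in $B_6$, to the corresponding term for $u_*$.

\smallskip\noindent\emph{Step 2. Regularity.}
Since $\hu(S_w\cap B_5\setminus B_4)\to1$, the coarea inequality shows that at least a third of the circles $\partial B_s$, $4<s<5$, meet $S_w$ in at most one point. On one of them the $L^2$ norms of $w$ and of its tangential derivative are bounded independently of $\ell$. So $w$ is bounded on that circle by a constant $M\ge\sup_{B_5}|u_\ell|$ independent of $\ell$. Truncation inside the circle does not increase $\F$, and strictly decreases the penalty unless $|w|\le M$. Thus $w$ is a $(\lambda,M)$-minimizer in $B_4$, and Lemma~\ref{lem:conv} applies.

On the annulus $\frac12<r<\frac72$ we measure the angle $\theta$ on each circle so that the rescaled $K$ is $\{\theta=\pi\}$. Then $K_w=\{\theta=\pi+a(r)\}$, with $a\to0$ in $W^{1,\infty}$. The function $w$ solves $\Delta w=\lambda y$ with a Neumann condition on $K_w$, so it is uniformly H\"older continuous up to $K_w$ on either side. It therefore converges uniformly to $u_*$ once the crack is straightened. Hence, for small $\ell$, $|y|\ge\sqrt{2/\pi}$ on the short arc of $\partial B_s$ between the two cracks, and
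\begin{equation}\label{eq:a}
|a(s)|\le C\int_{\partial B_s}y^2\,d\hu\qquad\text{for }1<s<2 .
\end{equation}
Here and in the next step the constants do not depend on $\lambda$ or $\ell$, provided that $\ell$ is small in terms of $\lambda$.

\smallskip\noindent\emph{Step 3. Gluing.}
We now write $u$ for $u_\ell$. Fix $h\in(0,1]$ and a generic $s\in(1,2)$, and put $a:=a(s)$. For $|\theta|<\pi$ and $r\ge s$ let
\[
z(\theta):=w(s,\theta+a)-u(s,\theta),\qquad Z(r,\theta):=z(\theta)\Bigl(1-\frac{r-s}h\Bigr)_+ ,
\]
both extended periodically in $\theta$. Define $\tilde w:=w$ in $B_s$, and
\[
\tilde w(r,\theta):=(u+Z)\bigl(r,\theta-a\,(s+1-r)_+\bigr)\qquad\text{for }r>s .
\]
The traces match on $\partial B_s$, and $\tilde w=u$ outside $B_3$. Scale back and extend by $u$. The result is an admissible function, whose discontinuity set converges regularly to $K$ as $\ell\to0$, for any choice of $s=s(\ell)$. Theorem~\ref{thm:weak} therefore gives, for small $\ell$ and uniformly in $s$ and $h$,
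\begin{equation}\label{eq:glue}
\F(\tilde w;B_3)\ge\F(u;B_3).
\end{equation}

Let $O:=B_{s+1}\setminus B_s$. The angular shift multiplies the energy in $O$ by at most $1+C|a|$. By \eqref{eq:harm}, $\int_O\nabla u\cdot\nabla Z=-\int_{\partial B_s}z\,\partial_ru$, where $\partial_r$ is the Euclidean radial derivative. Thus
\[
\F(\tilde w;O)\le\F(u;O)-2\int_{\partial B_s}z\,\partial_ru+C|a|+C\int_{\partial B_s}\bigl(h\,z_\theta^2+h^{-1}z^2\bigr).
\]
On $\partial B_s$ we have $z(\theta-a)=y(\theta)+u(\theta)-u(\theta-a)$. On this circle $u$ is Lipschitz and $\nabla u$ is $C^{0,1/2}$, apart from one jump. So shifting by $a$ changes $u$ by $O(|a|)$ in $L^1$, and changes $u$ and $\nabla u$ by $O(|a|^{1/2})$ in $L^2$. It follows that, on $\partial B_s$,
\[
\int z^2\le2\int y^2+C|a|,\qquad\int z_\theta^2\le C\int|\nabla y|^2+C|a|,\qquad\Bigl|\int(z-y)\,\partial_ru\Bigr|\le\int y^2+C|a| .
\]
Together with \eqref{eq:a} and \eqref{eq:glue}, these estimates give, for some $C_2\ge1$,
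\[
\F(w;B_s)-\F(u;B_s)-2\int_{\partial B_s}y\,\partial_ru\ge-C_2\int_{\partial B_s}\bigl(h|\nabla y|^2+h^{-1}y^2\bigr).
\]

\smallskip\noindent\emph{Step 4. Conclusion.}
Choose $h=(s-1)/(4C_2)$, multiply by $-\chi_0'(s)=2(s-1)$, and integrate over $s\in(1,2)$. We obtain
\[
\E(w;\chi_0)\ge-\frac12\int_{B_2}(1-\chi_0)|\nabla y|^2-8C_2^2\int_{B_2}y^2 .
\]
Adding \eqref{eq:mid} gives $\E(w;\chi_1)\ge-(C_1+8C_2^2)\int_{B_6}y^2$. Take $\lambda:=C_1+8C_2^2$, and then $\ell\le1/\lambda$ small. The right-hand side of \eqref{eq:G} is nonnegative, so $G(w)\ge\F(u)$. The theorem follows with $\Lambda=\max\Lambda_\ell$.\qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Sufficiency}

Assume (i) and suppose that (ii) fails. Then there are admissible $v_n$ with $d(v_n,u)\to0$ and
\begin{equation}\label{eq:contra}
\F(v_n)<\F(u)+\tfrac1nD(v_n)^2 .
\end{equation}
Let $\bar v_n$ be the truncation of $v_n$ at the level $M:=\|u\|_\infty+2$. Then $\F(\bar v_n)\le\F(v_n)$ and $\bar v_n\to u$ in $L^2$. Also $d(\bar v_n,u+\sigma)=d(v_n,u+\sigma)$ whenever $|\sigma|\le1$.

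\smallskip\noindent\emph{Step 1. Regularization near $K$.}
With $\Lambda$ from Theorem~\ref{thm:pen}, let $w_n$ minimize $\F(w)+2\Lambda\|w-\bar v_n\|_2^2$ among functions equal to $\bar v_n$ outside $N$. Then $w_n$ is admissible, $|w_n|\le M$, and
\begin{equation}\label{eq:prox}
\F(w_n)+2\Lambda\|w_n-\bar v_n\|_2^2\le\F(v_n)\le\F(u)+o(1).
\end{equation}
Any limit point $w$ of $(w_n)$ equals $u$ outside $N$ and satisfies $\F(w)+2\Lambda\|w-u\|_2^2\le\F(u)$. By Theorem~\ref{thm:pen}, $w=u$. Hence $w_n\to u$ in $L^2$ and $\F(w_n)\to\F(u)$, and the two energy measures converge separately.

The functions $w_n$ are $(2\Lambda,M)$-minimizers in $N$. By Lemma~\ref{lem:conv}, the sets $K_n:=K_{w_n}\cap\overline{N_1}$ converge regularly to $K$. The remaining jump set $S_n:=S_{w_n}\setminus\overline{N_1}$ satisfies $\hu(S_n)\to0$.

Let $\Phi_n$ be given by Theorem~\ref{thm:weak}. Write
\[
w_n\circ\Phi_n=u+\sigma_n+z_n,
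\]
with $\sigma_n\in\Cc$ and $z_n$ orthogonal to $\Cc$ in $L^2$. Then $\sigma_n\to0$, and $z_n$ is uniformly bounded and tends to $0$ in $L^2$. The jump set of $z_n$ in $\Om\setminus K$ is $S_n$. Set
\[
t_n^2:=\|\Phi_n-Id\|_\infty^2+\|\nabla z_n\|_2^2+\hu(S_n).
\]
The Poincar\'e inequality in $BV(\Om\setminus K)$ gives $\|z_n\|_2\le Ct_n$. Since $u+\sigma_n$ is bounded in $BV(\Om)$ and the $\Phi_n$ are uniformly bi-Lipschitz, composing $u+\sigma_n$ with $\Phi_n^{-1}$ changes it by at most $C\|\Phi_n-Id\|_\infty$ in $L^1$. Therefore
\begin{equation}\label{eq:dist}
\|w_n-u-\sigma_n\|_1\le Ct_n .
\end{equation}
We claim that, along a subsequence,
\begin{equation}\label{eq:claim}
\F(w_n)\ge\F(u)+c\,t_n^2\qquad\text{for some }c>0 .
\end{equation}
Granting this, \eqref{eq:prox} and \eqref{eq:dist} give
\[
\F(v_n)-\F(u)\ge c\,t_n^2+2\Lambda\|w_n-\bar v_n\|_2^2\ge c'\,d(\bar v_n,u+\sigma_n)^2\ge c'D(v_n)^2,
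\]
which contradicts \eqref{eq:contra}. If $t_n=0$ then $w_n=u+\sigma_n$ and \eqref{eq:claim} is clear. So we assume $t_n>0$.

\smallskip\noindent\emph{Step 2. Removal of the far cracks.}
The sequence $z_n/t_n$ is bounded in $BV(\Om\setminus K)$, and its gradients are bounded in $L^2$. Its jump parts have mass at most $C\hu(S_n)^{1/2}\to0$. This remains true after extension by zero across $\partial_D\Om$. So, along a subsequence, $z_n/t_n\to z$ in $L^1$ for some $z\in H^1_U$, and the gradients converge weakly in $L^2$.

Let $\eta$ be a cutoff equal to $1$ near $\overline{N_0}$ and supported in $N_1$. By Rellich's theorem, $z_n/t_n\to z$ in $L^2(\supp\nabla\eta)$. Define
\[
\tilde z_n:=\eta z_n+(1-\eta)t_nz\in H^1_U,\qquad\zeta_n:=(1-\eta)z_n\in SBV(\Om).
\]
By convexity, and by the lower semicontinuity of $\int(1-\eta)|\nabla\,\cdot\,|^2$,
\begin{equation}\label{eq:repl}
\|\nabla\tilde z_n\|_2^2\le\|\nabla z_n\|_2^2+o(t_n^2).
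\end{equation}
Let $\tilde w_n:=(u+\sigma_n+\tilde z_n)\circ\Phi_n^{-1}$. It equals $w_n$ in $N_0$, and $\Phi_n=Id$ outside $N_0$. Using \eqref{eq:harm} with the test function $(1-\eta)z$, we get
\begin{equation}\label{eq:split}
\F(w_n)=F(K_n,\tilde w_n)+\|\nabla z_n\|_2^2-\|\nabla\tilde z_n\|_2^2+2\int_\Om\nabla u\cdot\nabla\zeta_n+\hu(S_n).
\end{equation}

Let $L>0$ bound $|\nabla u|$ on $(\overline U\cap\Om)\setminus N_0$, and let $T$ be the truncation at the level $\e:=1/(8L)$. The function $T(\zeta_n)$ vanishes near $K$, outside $U$ and on $\partial_D\Om$, while $\nabla u$ is divergence free and tangent to $\partial_N\Om$. The Gauss--Green formula on domains exhausting $\Om$ gives $\int_\Om\nabla u\cdot DT(\zeta_n)=0$. Hence
\[
2\Bigl|\int_{\{|\zeta_n|\le\e\}}\nabla u\cdot\nabla\zeta_n\Bigr|\le4L\e\,\hu(S_n)=\tfrac12\hu(S_n).
\]
Next, $\|\nabla\zeta_n\|_2\le Ct_n$ and $|\{|\zeta_n|>\e/2\}|\to0$. The Sobolev--Poincar\'e inequality in $BV(\Om)$, applied to $(|\zeta_n|-\e/2)_+$, gives
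\[
|\{|\zeta_n|>\e\}|^{1/2}\le C\bigl(t_n|\{|\zeta_n|>\e/2\}|^{1/2}+\hu(S_n)\bigr)=o(t_n).
\]
So the integral of $\nabla u\cdot\nabla\zeta_n$ over $\{|\zeta_n|>\e\}$ is $o(t_n^2)$.

We insert these bounds in \eqref{eq:split} and apply Theorem~\ref{thm:weak}, with a constant $c\le\frac12$, to $\tilde w_n$. This gives
\[
\F(w_n)-\F(u)\ge c\|\Phi_n-Id\|_\infty^2+\|\nabla z_n\|_2^2-(1-c)\|\nabla\tilde z_n\|_2^2+\tfrac12\hu(S_n)-o(t_n^2).
\]
By \eqref{eq:repl} the right-hand side is at least $c\,t_n^2-o(t_n^2)$. This proves \eqref{eq:claim}, and hence (ii).

\subsection{Necessity}

Assume (ii). Suppose that $u^+(x_0)=u^-(x_0)=:u_0$ at a point $x_0$ of an arc which is not a tip. In the two regions adjacent to that arc, $|u-u_0|\le Cr$ on $B_{2r}(x_0)$. In these regions replace $u$ by $u_0$ on $B_r(x_0)$, and interpolate linearly on $B_{2r}(x_0)\setminus B_r(x_0)$. The Dirichlet energy changes by $O(r^2)$, while a piece of $K$ of length at least $r$ is removed. For small $r$ this contradicts \eqref{eq:main}. So the jump does not vanish.

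Now let $\xi\in V$ be Lipschitz and let $z\in H^1_U$ be bounded. Take a deformation $\Phi_t$ with velocity $X_\xi$, and set $v_t:=(u+tz)\circ\Phi_t^{-1}$ for $t>0$. Then $d(v_t,u)=O(t)$, and $(v_t-u)/t$ converges in the sense of distributions to the measure
\[
z\,dx-X_\xi\cdot Du=(z-X_\xi\cdot\nabla u)\,dx-(u^+-u^-)(\xi\cdot\nu)\,\hu\llcorner K .
\]
Choose $\sigma_t\in\Cc$ with $d(v_t,u+\sigma_t)\le D(v_t)+t^2$. Then $\sigma_t=O(t)$, and for small $t$
\[
\|v_t-u-\sigma_t\|_1\le(2\|u\|_\infty+1)\,d(v_t,u+\sigma_t).
\]
We divide \eqref{eq:main} by $t^2$ and use Lemma~\ref{lem:exp} and the lower semicontinuity of the total variation. This yields
\[
Q(X_\xi,z)\ge c\Bigl(\inf_{\sigma\in\Cc}\|z-X_\xi\cdot\nabla u-\sigma\|_1+\int_K|u^+-u^-|\,|\xi\cdot\nu|\,d\hu\Bigr)^2,
\]
with $c>0$ independent of $\xi$ and $z$. By continuity the inequality holds on all of $V\times H^1_U$.

Take $z=z_\xi$. If $q(\xi)\le0$, then $\xi\cdot\nu=0$ on $K$ and $\dot u_\xi\in\Cc$. By Remark~\ref{rem:dot}, $\xi$ vanishes at the tips, so it is a reparametrization. This proves strict stability.\qed

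\section{Applications and examples}\label{sec:ex}

For smooth curves, minimality in thin tubular neighborhoods was studied in \cite{MM} and \cite[Section 8]{BM}. We prove the corresponding statement for cracks with tips. Let $U_\e:=\{\dist(\cdot,K)<\e\}$.

\begin{proposition}\label{prop:thin}
Let $(K,u)$ be a critical pair with non-vanishing jump, where $K$ is a disjoint union of arcs all of whose endpoints are tips. Then, for small $\e$, the pair is strictly stable in $U_\e$, and $u$ is the unique minimizer of $\F$ among all functions equal to $u$ outside $U_\e$.
\end{proposition}

\begin{proof}
Fix $U=U_{\e_1}\subset\subset\Om$ with $\e_1$ small, so that $\Cc=\{0\}$. The symbols $q$, $V_0$, $\dot u_\xi$ refer to $U$, and $q_\e$ is the form associated with $U_\e$, $\e<\e_1$.

Let $\Phi_t$ be the flow of $X\in C_c^2(U_\e;\R^2)$, and let $\xi=X|_K$. Let $u_t$ and $u_t^\e$ minimize $F(\Phi_t(K),\cdot)$ under the constraints given by $U$ and $U_\e$ respectively. Their energies differ by $\|\nabla(u_t-u_t^\e)\|_2^2$, and $u_t^\e=u$ outside $U_\e$. By Lemma~\ref{lem:exp} and the proof of Proposition~\ref{prop:q}, $(u_t-u)/t\to\dot u_\xi$ in $L^1_{\rm loc}(\Om\setminus K)$. Hence
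\[
q_\e(\xi)\ge q(\xi)+\int_{\Om\setminus\overline{U_\e}}|\nabla\dot u_\xi|^2 .
\]
By density and lower semicontinuity, this holds for all $\xi\in V$.

Suppose that strict stability fails along a sequence $\e_n\to0$. Then there are $\xi_n\in V_0$ with $\|\xi_n\|=1$ and $q_{\e_n}(\xi_n)\le0$, and we may assume $\xi_n\wto\xi\in V_0$. Proposition~\ref{prop:gard} gives
\begin{equation}\label{eq:thin}
q(\xi)+\int_{\Om\setminus K}|\nabla\dot u_\xi|^2+c_0\limsup_n\|\xi_n-\xi\|^2\le0 .
\end{equation}
By Remark~\ref{rem:dot}, $\xi$ vanishes at the tips.

For a smooth field $\zeta$ vanishing near the tips, the second variation formula at a critical pair (\cite[Theorem 3.6]{CMM}, \cite[Corollary 4.9]{BM}) reads
\[
q(\zeta)+\int_{\Om\setminus K}|\nabla\dot u_\zeta|^2=\frac12\int_K\bigl(\varphi'^2+H^2\varphi^2\bigr),\qquad\varphi=\zeta\cdot\nu .
\]
By Hardy's inequality the right-hand side is continuous on the fields vanishing at the tips. Applying the identity to differences, we see that $\zeta\mapsto\nabla\dot u_\zeta$ is continuous into $L^2$. So the identity extends to $\xi$. Then \eqref{eq:thin} forces $\xi\cdot\nu=0$, hence $\xi=0$, and $\xi_n\to0$ strongly. This is a contradiction.

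Finally, apply Theorem~\ref{thm:main} in one neighborhood where the pair is strictly stable. If $|U_\e|\le\delta$, every $v$ equal to $u$ outside $U_\e$ satisfies $d(v,u)\le\delta$. Uniqueness follows from \eqref{eq:main}.
\end{proof}

\begin{example}
Let $K=[-1,1]\subset\Om$, let $\partial_D\Om=\partial\Om$, and let
\[
u(x)=\pi^{-1/2}\operatorname{Im}\sqrt{x^2-1},\qquad x\in\mathbb C\setminus K,
\]
where the square root behaves like $x$ at infinity. This is the Griffith crack at critical load. The conjugate function vanishes on $K$, so \eqref{eq:harm} holds. By symmetry $|\nabla u^+|=|\nabla u^-|$, and $k^2=2/\pi$ at both tips. The jump has size $2\sqrt{(1-x^2)/\pi}$. By Proposition~\ref{prop:thin}, $u$ is the unique minimizer in a thin neighborhood of the whole crack, tips included, and \eqref{eq:main} holds there.
\end{example}

\section{Appendix}

\begin{lemma}\label{lem:ell}
If $K$ is a network and $u$ satisfies \eqref{eq:harm}, then \eqref{eq:asym} holds at each tip. If the pair is critical, then away from the tips the arcs are $C^{1,1}$, and $\nabla u$ is $C^{0,1/2}$ up to $K$ and $\partial_N\Om$ on each side. The rescalings of $(K,u)$ at a tip satisfy these bounds uniformly on $\{\frac12<|x|<7\}$.
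\end{lemma}

\begin{proof}
Place an endpoint at the origin, and consider an adjacent region, of opening $\pi/\kappa$. Here $\kappa=\frac12$, $\frac32$ or $2$ for a tip, a junction or a boundary point. The conformal map $x\mapsto x^\kappa$ sends this region to one side of a curve of class $C^{1,\alpha'}$, with $\alpha'=\alpha\min\{1,1/\kappa\}$. Write $u(x)=\hat u(x^\kappa)$. Then $\hat u$ is harmonic and satisfies a homogeneous Neumann condition, so it is $C^{1,\alpha'}$ up to the curve when $\alpha'<1$ \cite[Theorem 7.49]{AFP}. Moreover $\nabla\hat u(0)$ is tangent to the curve.

For $\kappa=\frac12$ this gives \eqref{eq:asym}. In the other cases it shows that $\nabla u$ is bounded. Criticality then makes $H$ bounded, and we can repeat the argument with $\alpha=1$. We obtain $\nabla\hat u\in C^{0,1/2}$. Since $x^{\kappa-1}$ is $C^{0,1/2}$, so is $\nabla u$.

After rescaling at a tip, \eqref{eq:asym} bounds $\nabla u$, and hence $H$, on a slightly larger annulus. The last assertion follows from the same boundary estimate.
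\end{proof}

\begin{lemma}\label{lem:ext}
For every small $\delta>0$ there is a linear operator $E_\delta$ which extends each $\xi\in H^1(K;\R^2)$ vanishing at the nodes to a continuous field. This field vanishes on $\partial\Om$ and outside the $C\delta$-neighborhood of $\supp\xi$, and
\[
\|E_\delta\xi\|_{W^{1,\infty}}\le C_\delta\|\xi\|_{W^{1,\infty}},\qquad\|E_\delta\xi\|_*\le C_\delta\|\xi\| .
\]
If $\xi$ vanishes in a fixed neighborhood of the tips, then, with $C$ independent of $\delta$,
\[
\|E_\delta\xi\|_*^2\le C\delta\|\xi\|^2+C_\delta\|\xi\|_\infty\|\xi\| .
\]
\end{lemma}

\begin{proof}
By a partition of unity on each arc, we may assume that $\xi$ is supported in a short piece which is a Lipschitz graph $\{x_2=f(x_1)\}$. If the piece contains no node, put $l(x_1):=\delta$. If it ends at a node, place the node at the origin with the piece in $\{x_1>0\}$ and $f'(0)=0$, and put $l(x_1):=\delta x_1$. Define
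\[
E_\delta\xi(x):=\xi(x_1)\Bigl(1-\frac{|x_2-f(x_1)|}{l(x_1)}\Bigr)_+
\]
for $x_1$ in the parameter interval, and $E_\delta\xi:=0$ otherwise.

For small $\delta$, the set where this field is nonzero avoids $\partial\Om$ and the rest of $K$. On that set $|DE_\delta\xi|\le C(|\xi'|+|\xi|/l)$, which gives the Lipschitz bound. Integrating in $x_2$,
\[
\int\frac{|DE_\delta\xi|^2}\varrho\,dx\le C\int\Bigl(l\,|\xi'|^2+\frac{|\xi|^2}l\Bigr)\frac{dx_1}{\varrho(x_1,f(x_1))} .
\]
At a tip, $\varrho$ is comparable to $x_1$, and Hardy's inequality bounds the right-hand side by $C_\delta\|\xi\|^2$. Away from the tips $\varrho$ is bounded below, and $\int|\xi|^2/l\le C_\delta\|\xi\|_\infty\|\xi\|$, again by Hardy's inequality.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFM} E. Acerbi, N. Fusco, M. Morini, \emph{Minimality via second variation for a nonlocal isoperimetric problem}, Comm. Math. Phys. 322 (2013).

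\bibitem{ABD} G. Alberti, G. Bouchitt\'e, G. Dal Maso, \emph{The calibration method for the Mumford--Shah functional and free-discontinuity problems}, Calc. Var. Partial Differential Equations 16 (2003).

\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem{AM} J. Andersson, H. Mikayelyan, \emph{Regularity up to the crack-tip for the Mumford--Shah problem}, arXiv:1512.05094.

\bibitem{BM} M. Bonacini, M. Morini, \emph{Stable regular critical points of the Mumford--Shah functional are local minimizers}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 32 (2015), 533--570. Numbering as in arXiv:1307.6730.

\bibitem{BD} A. Bonnet, G. David, \emph{Cracktip is a global Mumford--Shah minimizer}, Ast\'erisque 274 (2001).

\bibitem{BFG} D. Bucur, I. Fragal\`a, A. Giacomini, \emph{Local minimality results for the Mumford--Shah functional via monotonicity}, Anal. PDE 13 (2020).

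\bibitem{CMM} F. Cagnetti, M. G. Mora, M. Morini, \emph{A second order minimality condition for the Mumford--Shah functional}, Calc. Var. Partial Differential Equations 33 (2008).

\bibitem{CP} M. Carioni, G. Patrini, \emph{A non-zero gap for the planar Mumford--Shah convex lifting and the nonexistence of crack-tip calibrations}, arXiv:2611.26245.

\bibitem{CGP} A. Chambolle, A. Giacomini, M. Ponsiglione, \emph{Crack initiation in brittle materials}, Arch. Ration. Mech. Anal. 188 (2008).

\bibitem{CL} M. Cicalese, G. P. Leonardi, \emph{A selection principle for the sharp quantitative isoperimetric inequality}, Arch. Ration. Mech. Anal. 206 (2012).

\bibitem{Cr} R. Cristoferi, \emph{A second order local minimality criterion for the triple junction singularity of the Mumford--Shah functional}, ESAIM Control Optim. Calc. Var. 24 (2018); arXiv:1604.04143.

\bibitem{Da96} G. David, \emph{$C^1$-arcs for minimizers of the Mumford--Shah functional}, SIAM J. Appl. Math. 56 (1996).

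\bibitem{Da} G. David, \emph{Singular sets of minimizers for the Mumford--Shah functional}, Progress in Mathematics 233, Birkh\"auser, 2005.

\bibitem{De} F. Deangelis, \emph{Solution of the Mumford--Shah conjecture}, arXiv:2609.26732.

\bibitem{DDF} F. Deangelis, C. De Lellis, M. Focardi, \emph{A remark on the global minimality of the cracktip}, arXiv:2610.33900.

\bibitem{DCL} E. De Giorgi, M. Carriero, A. Leaci, \emph{Existence theorem for a minimum problem with free discontinuity set}, Arch. Ration. Mech. Anal. 108 (1989).

\bibitem{DF} C. De Lellis, M. Focardi, \emph{The regularity theory for the Mumford--Shah functional on the plane}, EMS Press; arXiv:2308.14660.

\bibitem{DFG} C. De Lellis, M. Focardi, S. Ghinassi, \emph{Endpoint regularity for $2d$ Mumford--Shah minimizers: on a theorem of Andersson and Mikayelyan}, J. Math. Pures Appl. 155 (2021).

\bibitem{FHLS} J. Fischer, S. Hensel, T. Laux, T. M. Simon, \emph{Local minimizers of the interface length functional based on a concept of local paired calibrations}, arXiv:2212.11840.

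\bibitem{FM} N. Fusco, M. Morini, \emph{Equilibrium configurations of epitaxially strained elastic films: second order minimality conditions and qualitative properties of solutions}, Arch. Ration. Mech. Anal. 203 (2012).

\bibitem{KLM} H. Koch, G. Leoni, M. Morini, \emph{On optimal regularity of free boundary problems and a conjecture of De Giorgi}, Comm. Pure Appl. Math. 58 (2005).

\bibitem{LM} G. Lawlor, F. Morgan, \emph{Paired calibrations applied to soap films, immiscible fluids, and surfaces or networks minimizing other norms}, Pacific J. Math. 166 (1994).

\bibitem{MaSo} F. Maddalena, S. Solimini, \emph{Regularity properties of free discontinuity sets}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 18 (2001).

\bibitem{Mora} M. G. Mora, \emph{Local calibrations for minimizers of the Mumford--Shah functional with a triple junction}, Commun. Contemp. Math. 4 (2002).

\bibitem{MM} M. G. Mora, M. Morini, \emph{Local calibrations for minimizers of the Mumford--Shah functional with a regular discontinuity set}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 18 (2001).

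\bibitem{Mor} M. Morini, \emph{Global calibrations for the non-homogeneous Mumford--Shah functional}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 1 (2002).

\bibitem{MS} D. Mumford, J. Shah, \emph{Optimal approximations by piecewise smooth functions and associated variational problems}, Comm. Pure Appl. Math. 42 (1989).

\bibitem{OAI} OpenAI, \emph{Interior regularity of planar Mumford--Shah minimizers}, preprint, 2026, github.com/openai/math.

\end{thebibliography}

\end{document}
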